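\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rmq}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\eps}{\varepsilon}

\title[Quantization of Poisson structures on a Hilbert space]
{Quantization of Poisson structures on a Hilbert space and Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Kontsevich's formula, wheels included, converges and defines a star-product for any Poisson structure on an open subset of a Hilbert space which is locally of the form $T\alpha(x)T^*$ with $T$ Hilbert-Schmidt. The Schatten exponent $2$ cannot be increased: we show that the Poisson tensor of a quantizable Hilbert manifold lies, at each point, in all Schatten classes $\mS_p$ with $p>1$. For constant Poisson structures this condition is both necessary and sufficient.
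\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a metrizable manifold modelled on a real Banach space, and let $\mO_M$ be the algebra of Fr\'echet smooth functions on $M$ with values in $\K=\R$ or $\C$. We give $\mO_M$ the topology of uniform convergence of all derivatives on compact sets. A {\em Poisson structure} on $M$ is a smooth field $\pi$ of bounded skew-symmetric bilinear forms on the cotangent spaces such that $\{f,g\}:=\pi(df,dg)$ satisfies the Jacobi identity.

A {\em deformation of order $q$} of $\mO_M$ is a product
$$
f*g=\sum_{k=0}^q\hbar^kC_k(f,g)\,,\qquad C_0(f,g)=fg\,,
$$
which is associative modulo $\hbar^{q+1}$, and whose coefficients are {\em bounded} $\K$-bilinear maps $\mO_M\times\mO_M\to\mO_M$ (they send pairs of bounded sets to bounded sets). It is a {\em quantization of order $q$} of $\pi$ if $C_1(f,g)-C_1(g,f)=\{f,g\}$. For $q=\infty$ we speak of a {\em star-product}, and say that $\pi$ is {\em quantizable}. Continuous bilinear maps are bounded, and so are bidifferential operators whose coefficients are smooth fields of bounded forms. The star-products we construct are of the latter kind and have $1$ as a unit, while our obstruction uses nothing but boundedness. \\

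In finite dimension every Poisson structure is quantizable, by Kontsevich's theorem \cite{K}. In infinite dimension there are two well-known difficulties. The second term of the Moyal product may already diverge (see \cite[II.2.3]{St}). Moreover, Kontsevich's formula involves graphs with oriented cycles, or {\em wheels}, which produce traces, and no universal formula can avoid them (\cite{D2,W}; see also \cite{Sh}).

The available constructions deal with special brackets on specially chosen algebras. Constant brackets have been quantized on functions with Hilbert-Schmidt derivatives \cite{D1}, on test functionals of the Malliavin calculus \cite{DL}, on completed symmetric algebras \cite{SW}, and on analytic symbols dominated by a trace class quadratic form \cite{ALN}. Linear brackets can be treated with the Campbell-Hausdorff formula. Hawkins and Rejzner \cite{HR} quantize Peierls brackets with the help of propagators. They point out that Kontsevich's formula has not been extended to infinite dimension, and ask whether a star-product can be built there without additional structure. \\

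Let $\mH$ be a separable real Hilbert space of infinite dimension, identified with its dual. A Poisson structure $\pi$ on an open subset $U\subset\mH$ is said to be {\em subordinate} to a bounded operator $T$ if
$$
\pi(x)=T\alpha(x)T^*\qquad(x\in U)
$$
for some smooth map $\alpha$ from $U$ to bounded skew-adjoint operators. When $T$ is Hilbert-Schmidt, this means that $\pi$ is a smooth field of bounded bivectors of the Cameron-Martin space $T(\mH)$. Our first result extends Kontsevich's theorem to such structures:

\begin{thm}\label{thm:exist}
Let $\pi$ be a Poisson structure on $U\subset\mH$ which, near each point, is subordinate to some Hilbert-Schmidt operator. Write Kontsevich's formula for $\pi$ in an orthonormal basis, and restrict all summation indices to $\{1,\dots,N\}$. Then each coefficient converges as $N\to\infty$. The limit is independent of the basis and is a star-product quantizing $\pi$.
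\end{thm}

Note that the star-product depends on $\pi$ only, and that it is defined on all smooth functions. In the opposite direction we prove the following obstruction, where $\mS_p$ stands for the Schatten class of exponent $p$:

\begin{thm}\label{thm:obs}
Let $\pi$ be a Poisson structure on a manifold $M$ modelled on $\mH$. If $\pi$ has a quantization of order $q\geq3$, then $\pi_x\in\mS_{q/(q-2)}$ for any $x\in M$. In particular, if $\pi$ is quantizable then $\pi_x\in\mS_p$ for any $x\in M$ and any $p>1$.
\end{thm}

Unlike the results of \cite{D2,W}, this concerns all star-products for a given $\pi$, whether or not they come from a universal formula. For constant structures it leads to a complete answer:

\begin{thm}\label{thm:const}
A constant Poisson structure $\pi$ on $\mH$ is quantizable if and only if $\pi\in\mS_p$ for any $p>1$. In this case the Moyal product is a star-product on $\mO_\mH$.
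\end{thm}

For instance, the Gardner bracket of the KdV equation on the Sobolev space $H^s(S^1)$ is quantizable exactly when $s\leq-1$ (see \S\ref{sec:ex}). It also follows that the exponent in Theorem \ref{thm:exist} is the best possible one:

\begin{cor}\label{cor}
Let $T$ be a bounded operator on $\mH$. If $T\in\mS_2$, then all Poisson structures subordinate to $T$ are quantizable. If $T\notin\mS_p$ for some $p>2$, then at least one of them is not.
\end{cor}

We do not know whether the first conclusion holds for operators lying in all $\mS_p$, $p>2$, but not in $\mS_2$. Nor do we claim that the condition of Theorem \ref{thm:obs} is sufficient for nonconstant structures. \\

Here is the plan of the paper. \\
In Section 1 we recall Kontsevich's formula and observe that a graph with nonzero weight is a union of two forests. We then estimate the contraction of tensors along such a graph by complex interpolation, and prove Theorem \ref{thm:exist}. \\
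In Section 2 we attach a growth exponent to any bounded cochain on a Banach manifold. Using Gaussian tensors and the tensor power trick, we show that it vanishes for all the cochains of a star-product. This gives Theorem \ref{thm:obs}. \\
In Section 3 we treat the Moyal product, prove Theorem \ref{thm:const} and Corollary \ref{cor}, and discuss examples. \\

\noindent{\bf Notations. }
We write $\|\cdot\|$ for the norm of a bounded operator or multilinear form, and $\|\cdot\|_p$ for the norm of $\mS_p$. An operator $S$ on $\mH$ is identified with the bilinear form $S(\xi,\eta)=\langle S\xi,\eta\rangle$, and a tensor $a\otimes b$ with the operator $\xi\mapsto\langle\xi,a\rangle b$. Given an orthonormal basis $(e_i)_{i\geq1}$, we denote by $Q_N$ the orthogonal projection onto $\mH_N:={\rm span}(e_1,\dots,e_N)$. In a chart we put $|f|_{r,x}:=\max_{j\leq r}\|d^jf(x)\|$. Finally $[N]:=\{1,\dots,N\}$.

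\section{Kontsevich's formula on a Hilbert space}

In this section functions are real valued. The complex case follows by extension of scalars.

\subsection{Kontsevich's graphs}

Recall from \cite[Sections 5 and 6]{K} that a {\em Kontsevich graph} of type $(n,m)$, $n\geq1$, has $n$ {\em aerial} vertices, $m$ {\em ground} vertices and $2n+m-2$ oriented edges. Each edge goes from an aerial vertex to another vertex, and the edges leaving a given vertex are ordered.

Let ${\rm Conf}_{n,m}$ be the space of configurations of $n$ distinct points in the upper half-plane and $m$ distinct points on the real line, modulo $z\mapsto az+b$ ($a>0$, $b\in\R$). It has dimension $2n+m-2$. An edge $e$ from $z$ to $z'$ defines a $1$-form $d\phi_e=d\arg\frac{z'-z}{z'-\bar z}$ on it. The {\em weight} $w_\Gamma$ of a graph $\Gamma$ is a constant multiple of the integral of $\bigwedge_ed\phi_e$ over a connected component of ${\rm Conf}_{n,m}$.

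Place at each aerial vertex a polyvector field on an open subset of $\R^N$, whose degree is the number of outgoing edges, and at each ground vertex a function. Label the edges by indices in $[N]$. At each vertex take the component given by the outgoing indices, and differentiate it according to the incoming ones. Multiplying over the vertices and summing over the labellings, one gets a polydifferential operator $B_\Gamma$. We put $\mU_n:=\sum_\Gamma w_\Gamma B_\Gamma$, the sum running over graphs with $n$ aerial vertices.

For a bivector field $\beta$ consider the trivector field
$$
\Jac\beta\,(\xi,\eta,\zeta):=\sum_{\rm cyclic}(d\beta\cdot\beta\xi)(\eta,\zeta)\,,
$$
where $d\beta\cdot y$ is the derivative of $\beta$ in the direction $y$. It is proportional to the Schouten bracket $[\beta,\beta]$, and it vanishes if $\beta$ is Poisson. We need the following special case of the statement that $(\mU_n)_n$ is an $L_\infty$-morphism (\cite[Section 6]{K}; signs are worked out in \cite{AMM}).

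\begin{thm}[Kontsevich]\label{thm:K}
Let $\beta$ be any bivector field on an open subset of $\R^N$, not necessarily Poisson. With the usual normalization of weights, the product
$$
f*g:=fg+\sum_{n\geq1}\frac{\hbar^n}{n!}\,\mU_n(\beta,\dots,\beta)(f,g)=fg+\frac\hbar2\beta(df,dg)+O(\hbar^2)
$$
has $1$ as a unit and satisfies
\begin{equation}\label{eq:assoc}
(f*g)*h-f*(g*h)=\sum_{n\geq1}c_n\hbar^{n+1}\,\mU_n(\Jac\beta,\beta,\dots,\beta)(f,g,h)\,,
\end{equation}
where the constants $c_n$ depend neither on $\beta$ nor on $N$.
\end{thm}

By a {\em forest} we mean a set of edges containing no cycle. Orientations are ignored here, and two edges with the same ends form a cycle.

\begin{lem}\label{lem:forests}
If $w_\Gamma\neq0$ then the set of edges of $\Gamma$ is a disjoint union of two forests.
\end{lem}

\begin{proof}
A theorem of Nash-Williams \cite{NW} asserts that the edges of a finite multigraph without loops can be partitioned into two forests if and only if each nonempty set $W$ of vertices spans at most $2|W|-2$ edges.

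Let $W$ consist of $a$ aerial and $b$ ground vertices. If $a=0$ it spans no edge. If $a\geq1$, the forms $d\phi_e$ of the edges it spans are pulled back from ${\rm Conf}_{a,b}$. Their product is not identically zero, because $w_\Gamma\neq0$. Hence their number is at most $\dim{\rm Conf}_{a,b}=2a+b-2\leq2|W|-2$.
\end{proof}

Edge counts of this kind (Laman conditions) are familiar for Feynman integrals of topological and holomorphic theories, see \cite{BG,BGKWY}.

\subsection{Contractions along a graph}

Let $\Gamma$ be a finite oriented multigraph without loops, with set of edges $E$. Attach to each vertex $v$ a bounded multilinear form $A_v$ on $\mH$, having one argument for each edge incident to $v$. Attach to each edge $e$ a finite rank operator $S_e\in\mH\otimes\mH$. We define the {\em contraction} $Z_\Gamma(S;A)$ by requiring it to be linear in each $S_e$ and, when $S_e=a_e\otimes b_e$ for all $e$, to be the product of the values of the forms $A_v$. Here $a_e$ is inserted at the source of $e$, and $b_e$ at its target.

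\begin{prop}\label{prop:contraction}
If $E$ is a disjoint union of two forests $E_1$ and $E_2$, then
$$
|Z_\Gamma(S;A)|\leq2^{|E|}\prod_e\|S_e\|_2\prod_v\|A_v\|\,.
$$
Consequently $Z_\Gamma$ extends to a bounded multilinear function of Hilbert-Schmidt operators $S_e$ and bounded forms $A_v$.
\end{prop}

\begin{proof}
Extend the forms $A_v$ to the complexification of $\mH$. This multiplies the norm of $A_v$ by at most $2^{\deg(v)/2}$, so the product $L$ of the new norms is at most $2^{|E|}\prod_v\|A_v\|$. We may assume that $\|S_e\|_2=1$ for all $e$. Write singular value decompositions
$$
S_e=\sum_is_{e,i}\,a_{e,i}\otimes b_{e,i}\,,\qquad s_{e,i}>0\,,\quad\sum_is_{e,i}^2=1\,,
$$
where the families $(a_{e,i})_i$ and $(b_{e,i})_i$ are finite and orthonormal. For $z\in\C$, let $\Phi(z)$ be the contraction obtained by replacing $s_{e,i}$ with $s_{e,i}^{2z}$ if $e\in E_1$, and with $s_{e,i}^{2-2z}$ if $e\in E_2$. The function $\Phi$ is entire and bounded on the strip $0\leq{\rm Re}\,z\leq1$, and $\Phi(1/2)=Z_\Gamma(S;A)$.

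Assume that ${\rm Re}\,z=0$, and fix the index $i$ on each edge of $E_2$. This amounts to inserting unit vectors in the forms $A_v$, which does not increase their norms. What remains is a contraction along the forest $E_1$, with coefficients of modulus $1$. If $E_1$ is not empty it has a leaf $v$, which is, say, the source of an edge $e$. The form at $v$ is now linear, and by Bessel's inequality the vector $\sum_is_{e,i}^{2z}A_v(a_{e,i})\,b_{e,i}$ has norm at most $\|A_v\|$. Insert this vector in the form at the other end of $e$, and remove $v$ and $e$. By induction, the contraction along $E_1$ has modulus at most $L$. Summing over the indices on $E_2$ we get
$$
|\Phi(z)|\leq L\prod_{e\in E_2}\sum_is_{e,i}^2=L\,.
$$
For ${\rm Re}\,z=1$ the same argument applies with $E_1$ and $E_2$ exchanged. The three lines theorem then gives $|\Phi(1/2)|\leq L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{sec:proofexist}

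All the assertions are local, so we may assume that $\pi=T\alpha T^*$ on $U$ with $T\in\mS_2$. Fix an orthonormal basis and put
$$
T_N:=Q_NT=\sum_{i\leq N}T^*e_i\otimes e_i\,,\qquad\pi_N:=Q_N\pi Q_N=T_N\alpha T_N^*\,.
$$
Then $\|T_N-T\|_2\to0$. The bivector field $\pi_N$ is tangent to the finite dimensional slices $U\cap(x+\mH_N)$, and it need not be Poisson. On each slice, the truncated formula $*_N=\sum_n\hbar^nC_n^N$ of the statement is the product of Theorem \ref{thm:K} for $\beta=\pi_N$. \\

Let us first prove convergence. One has $\pi_N^{ij}=\alpha(T^*e_i,T^*e_j)$ for $i,j\leq N$. Hence for a graph $\Gamma$ of type $(n,2)$
$$
B_\Gamma(\pi_N,\dots,\pi_N)(f,g)(x)=Z_\Gamma\big(T_N,\dots,T_N;A(x)\big)\,,
$$
where, at a vertex $v$ with $j$ incoming edges, $A_v(x)$ is $d^j\alpha(x)$, $d^jf(x)$ or $d^jg(x)$. Assume that $w_\Gamma\neq0$. By Lemma \ref{lem:forests} and Proposition \ref{prop:contraction}, the multilinear forms $Z_\Gamma(T_N,\dots,T_N;-)$ converge in norm to $Z_\Gamma(T,\dots,T;-)$.

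Therefore $C_n^N$ converges to a bidifferential operator $C_n$ with smooth bounded coefficients, and $C_n$ does not depend on the basis. It does not depend on the pair $(T,\alpha)$ either, since $C_n^N$ does not. More precisely, the Leibniz rule shows that for any $n$, $r$ and $x$ there is a sequence $\eps_N\to0$ such that
\begin{equation}\label{eq:conv}
|C_n^N(f,g)-C_n(f,g)|_{r,x}\leq\eps_N\,|f|_{r+2n,x}\,|g|_{r+2n,x}\qquad(f,g\in\mO_U)\,.
\end{equation}
Put $*:=\sum_n\hbar^nC_n$. It has $1$ as a unit, and $C_1=\frac12\{\,,\}$. Furthermore, \eqref{eq:conv} implies that the associator of $*_N$ converges to the associator of $*$, at each point and at each order in $\hbar$. \\

It remains to see that the right-hand side of \eqref{eq:assoc}, for $\beta=\pi_N$, tends to zero. For a bounded operator $S$ define a smooth field of bounded trilinear forms by
$$
J_S(\xi,\eta,\zeta):=\sum_{\rm cyclic}(d\alpha\cdot S\alpha\xi)(\eta,\zeta)\,.
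$$
It depends linearly on $S$, and $\Jac(S\alpha S^*)(\xi,\eta,\zeta)=J_S(S^*\xi,S^*\eta,S^*\zeta)$. Since $\pi$ is Poisson, $J_T$ vanishes when its three arguments lie in the range of $T^*$. This range contains that of $T_N^*=T^*Q_N$, and thus
$$
\Jac\pi_N\,(\xi,\eta,\zeta)=J_{T_N-T}(T_N^*\xi,T_N^*\eta,T_N^*\zeta)\,.
$$
So the value at $x$ of each coefficient of the right-hand side of \eqref{eq:assoc} is a fixed linear combination of contractions $Z_\Gamma(T_N,\dots,T_N;A)$ with $w_\Gamma\neq0$. In each of them one of the forms $A_v$ is a derivative $d^jJ_{T_N-T}(x)$, whose norm is $O(\|T_N-T\|)$, and the other forms do not depend on $N$. By Lemma \ref{lem:forests} and Proposition \ref{prop:contraction} these contractions tend to zero. Hence $*$ is associative. $\Box$

\begin{rmq}\emph{
As far as Kontsevich's formula is concerned, the Hilbert-Schmidt hypothesis is exactly what is needed. Let $Te_i=t_ie_i$ with $(t_i)$ positive and bounded, and let $\pi(x)=Tx\wedge e_1$. This is a Poisson structure subordinate to $T$. Only the wheel with two vertices contributes to $C_2^N(x_1,x_1)$, and its weight is not zero (see the second order term in \cite[Section 3]{D2}). One finds a nonzero multiple of $\sum_{i=2}^Nt_i^2$, which diverges unless $T\in\mS_2$.
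}\end{rmq}

\section{A necessary condition for the existence of a star-product}

Until \S\ref{sec:proofobs}, $M$ is modelled on an arbitrary Banach space and no Poisson structure is given.

\subsection{The growth exponent of a cochain}

A subset of $\mO_M$ is bounded if and only if, for any $r$, each point has a neighbourhood on which the derivatives of order at most $r$ of its elements are uniformly bounded. Indeed, a convergent sequence together with its limit is compact.

We will consider {\em families} of functions depending on some parameters, one of which is an integer $N\geq1$. If $\varphi$ is a positive function of the parameters, $f=O(\varphi)$ means that $f/\varphi$ stays in a bounded subset of $\mO_M$. We write $f=\tO(\varphi)$ if $f=O(N^\eps\varphi)$ for any $\eps>0$.

Let $u=(u_s)_{s\in S}$ be a finite tuple of functions. For $a\in\R^S$ we put $a\cdot u:=\sum_sa_su_s$, and we denote by $|a|$ the Euclidean norm of $a$. For a family of tuples, $u=O(\varphi)$ means that $a\cdot u=O(\varphi)$, where $a$ is a new parameter subject to $|a|\leq1$. Equivalently, the derivatives of the map $u/\varphi:M\to\K^S$ are locally uniformly bounded for the Euclidean norm. We define $u=\tO(\varphi)$ in the same way.

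A tensor $\tau\in(\R^N)^{\otimes m}=\R^{[N]^m}$ has a Euclidean norm $|\tau|$, and a norm $\|\tau\|\leq|\tau|$ as an $m$-linear form. For an $N$-tuple $u$ and $I=(i_1,\dots,i_m)\in[N]^m$ we put $u_I:=u_{i_1}\cdots u_{i_m}$ and $\tau(u):=\sum_I\tau_Iu_I$. The Leibniz rule gives, for fixed $m$,
\begin{equation}\label{eq:leibniz}
u=O(1)\quad\Longrightarrow\quad\tau(u)=O(\|\tau\|)\,.
\end{equation}

\begin{dfn}\emph{
The {\em growth exponent} $\gamma(C)$ of a bounded bilinear map $C:\mO_M\times\mO_M\to\mO_M$ is the infimum of the numbers $\theta\geq0$ such that
$$
\sum_{i=1}^NC(u_i,v_i)=O(N^\theta)
$$
for all families of $N$-tuples $u=O(1)$ and $v=O(1)$.
}\end{dfn}

One always has $\gamma(C)\leq1$, and the pointwise product has exponent $0$ by the Leibniz and Cauchy-Schwarz inequalities. By homogeneity, for $N$-tuples $u=\tO(\varphi)$ and $v=\tO(\psi)$ one has
\begin{equation}\label{eq:growth}
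\sum_{i=1}^NC(u_i,v_i)=\tO\big(N^{\gamma(C)}\varphi\psi\big)\,.
\end{equation}
The main result of this section is the following

\begin{thm}\label{thm:growth}
For any deformation of order $q$ of $\mO_M$ one has $\gamma(C_k)<2k/q$ for $1\leq k\leq q$. In particular, all the cochains of a star-product have growth exponent zero.
\end{thm}

The idea is to compare $\sum_Iu_I*v_I$ with the $m$-th power of $\sum_iu_i*v_i$. Although the first sum has $N^m$ terms, we will see that its coefficients are $\tO(N)$ for any $m$. We begin with an inequality of Landau-Kolmogorov type, which reduces the problem to pointwise estimates.

\begin{lem}\label{lem:LK}
Let $\theta\geq0$ and let $h=O(N)$ be a family of functions. Assume that $N^{-\theta-\eps}|h|$ is uniformly bounded on each compact set, for any $\eps>0$. Then $h=\tO(N^\theta)$.
\end{lem}

\begin{proof}
Fix a point, a number $\eps>0$ and an integer $R$. In a chart there is a ball of radius $2\rho$ around the point on which $|h|\leq cN^{\theta+\eps}$ and $\|d^Rh\|\leq cN$. Let $y$ lie in the concentric ball of radius $\rho$, and let $e$ be a unit vector. By Taylor's formula, the Taylor polynomial of degree $R-1$ of $t\mapsto h(y+t\rho N^{-1/R}e)$ is bounded on $[-1,1]$ by a constant times $N^{\theta+\eps}$. The same is then true of its coefficients. By polarization $\|d^jh(y)\|\leq c'N^{\theta+\eps+j/R}$ for $j<R$, and we conclude by taking $R$ large.
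\end{proof}

\subsection{Gaussian tensors}

The next lemma is classical. It consists of Chevet's inequality (see \cite[Chapter 3]{LT}) and of the Kahane-Salem-Zygmund estimate (see \cite[Chapter 6]{Ka}). We recall the proof.

\begin{lem}\label{lem:chevet}
Let $\nu$ be a seminorm on $\R^S$ such that $\nu\leq w|\cdot|$, and let $g^1,\dots,g^t$ be independent standard Gaussian vectors in $\R^S$. Put $\nu_t:=\sup_{|a|\leq1}\nu(\sum_ja_jg^j)$. Then, with an absolute constant $c$,
$$
(\E\,\nu_t^2)^{1/2}\leq c\big(\E\,\nu(g^1)+w\sqrt t\big)\,.
$$
Moreover, a standard Gaussian tensor $g\in(\R^N)^{\otimes m}$ satisfies $\E\|g\|\leq c_m\sqrt N$.
\end{lem}

\begin{proof}
The unit sphere of $\R^t$ has a $\frac12$-net with at most $5^t$ points, and $\nu_t$ is at most twice the maximum over this net. For a unit vector $a$, the sum $\sum_ja_jg^j$ is a standard Gaussian vector. Since $\nu$ is $w$-Lipschitz, Gaussian concentration gives
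$$
{\rm Prob}\big(\nu_t>2\,\E\,\nu(g^1)+2ws\big)\leq5^te^{-s^2/2}\qquad(s>0)\,.
$$
The first assertion follows by integration. The second one is clear for $m=1$. It follows by induction on $m$, applying the first one with $t=N$, $w=1$ and $\nu=\|\cdot\|$ on $(\R^N)^{\otimes(m-1)}$.
\end{proof}

We use this lemma to shorten a sum by means of a random projection, in the spirit of Johnson and Lindenstrauss \cite{JL}.

\begin{prop}\label{prop:reduction}
Fix $m\geq1$, $\lambda\geq0$ and a bounded bilinear map $C$. Let $F$ and $G$ be families of tuples indexed by $[N]^m$. Assume that, with $\tau\in(\R^N)^{\otimes m}$ as an extra parameter,
$$
\tau\cdot F=\tO(w|\tau|)\,,\quad\tau\cdot F=\tO(\ell\|\tau\|)\,,\quad
\tau\cdot G=\tO(w'|\tau|)\,,\quad\tau\cdot G=\tO(\ell'\|\tau\|)\,,
$$
where $w,\ell,w',\ell'$ are positive functions of $N$. Then
$$
\sum_IC(F_I,G_I)=\tO\Big(N^{(1+\lambda)\gamma(C)}\big(w+\ell N^{-\lambda/2}\big)\big(w'+\ell'N^{-\lambda/2}\big)\Big)\,.
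$$
\end{prop}

\begin{proof}
After multiplying $w,\ell,w',\ell'$ by $N^\eps$ we may assume that the hypotheses hold with $O$ instead of $\tO$. There is then an absolutely convex bounded set $B\subset\mO_M$, with gauge $\|\cdot\|_B$, such that the seminorm $\nu(\tau):=\|\tau\cdot F\|_B$ satisfies $\nu(\tau)\leq w|\tau|$ and $\nu(\tau)\leq\ell\|\tau\|$, and likewise for $\nu'(\tau):=\|\tau\cdot G\|_B$. The set $B$ is the same for all members of the families.

Let $\theta>\gamma(C)$ and let $P$ be a continuous seminorm on $\mO_M$. By definition of $\gamma(C)$, there is a constant $c_P$ such that for any $t$ and any $t$-tuples $u,v$ in the span of $B$
$$
P\Big(\sum_{j=1}^tC(u_j,v_j)\Big)\leq c_P\,t^\theta\sup_{|a|\leq1}\|a\cdot u\|_B\,\sup_{|a|\leq1}\|a\cdot v\|_B\,.
$$
Take $t=\lceil N^{1+\lambda}\rceil$, $u_j=g^j\cdot F$ and $v_j=g^j\cdot G$, where $g^1,\dots,g^t$ are independent standard Gaussian tensors. The sum $\sum_jC(u_j,v_j)$ takes its values in a finite dimensional space, and its expectation is $t\sum_IC(F_I,G_I)$. Using the Cauchy-Schwarz inequality and Lemma \ref{lem:chevet} we obtain
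$$
P\Big(\sum_IC(F_I,G_I)\Big)\leq c_P\,t^{\theta-1}\,\E(\nu_t\nu_t')
\leq c_P'\,t^\theta\big(w+\ell\sqrt{N/t}\big)\big(w'+\ell'\sqrt{N/t}\big)\,.
$$
As $\eps>0$ and $\theta>\gamma(C)$ are arbitrary, this is the required estimate.
\end{proof}

Since $\|\tau\|\leq|\tau|$, the case $\lambda=0$ contains the following implication:
\begin{equation}\label{eq:short}
\tau\cdot F=O(\|\tau\|)\ \textrm{ and }\ \tau\cdot G=O(\|\tau\|)
\quad\Longrightarrow\quad\sum_IC(F_I,G_I)=\tO\big(N^{\gamma(C)}\big)\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:growth}}

Put $\gamma_k:=\gamma(C_k)$ and $\gamma:=\max_{1\leq k\leq q}\gamma_k/k$. Assume by contradiction that $\gamma\geq2/q$. Let $\kappa\geq1$ be the smallest integer such that $\gamma_\kappa=\gamma\kappa$, let $m$ be the smallest integer such that $m\gamma\kappa>1$, and put $n:=m\kappa$. Since $\gamma\kappa=\gamma_\kappa\leq1$ one has $m\geq2$ and
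\begin{equation}\label{eq:n}
\gamma n>1\geq\gamma(n-\kappa)\,.
\end{equation}
In particular $n\leq1/\gamma+\kappa\leq2/\gamma\leq q$. From now on we compute modulo $\hbar^{n+1}$, so that $*$ is associative.

Let $\delta$ be the smallest of the nonzero numbers among
$$
\gamma k-\gamma_k\quad\textrm{and}\quad\gamma(1-\gamma_k)\qquad(0\leq k\leq n)\,.
$$
Then $0<\delta\leq\gamma$, because $\gamma_0=0$. Moreover
\begin{equation}\label{eq:gap}
\gamma_k\leq\gamma k-\delta\qquad\textrm{if }0<k<\kappa\textrm{ or }k=n\,,
\end{equation}
by minimality of $\kappa$ and by \eqref{eq:n}.

Call a family of series $Y=\sum_{k\leq n}\hbar^kY^{(k)}$ (or of tuples of series) {\em moderate} if $Y^{(k)}=\tO(N^{\gamma k})$ for all $k$, and {\em negligible} if $Y^{(k)}=\tO(N^{\gamma k-\delta})$ for all $k$. We write $Y\equiv Z$ when $Y-Z$ is negligible. Two rules will be used:
\begin{itemize}
\item[(a)] If $Y$ and $Z$ are moderate series, then $YZ$ is moderate, and it is negligible as soon as one factor is. Moreover $Y*Z\equiv YZ\equiv Z*Y$.
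\item[(b)] If $(Y_i)$ and $(Z_i)$ are moderate $N$-tuples of series and one of them is negligible, then $\sum_iY_i*Z_i$ is negligible.
\end{itemize}
Rule (a) holds because each $C_j$, $j\geq1$, is bounded and comes with the factor $\hbar^j$. Rule (b) follows from \eqref{eq:growth} and $\gamma_k\leq\gamma k$.

Now let $u=O(1)$ and $v=O(1)$ be families of $N$-tuples of functions, and define
$$
X_r:=\sum_{I\in[N]^r}u_I*v_I\qquad(1\leq r\leq m)\,.
$$
It follows from \eqref{eq:leibniz} and \eqref{eq:short} that
\begin{equation}\label{eq:X}
X_r^{(k)}=\tO(N^{\gamma_k})\,.
\end{equation}
In particular $X_r$ is moderate.

\begin{lem}\label{lem:mult}
For $2\leq r\leq m$ one has $X_r\equiv X_{r-1}X_1$.
\end{lem}

\begin{proof}[Proof of the lemma]
Let $i$ run over $[N]$ and $I$ over $[N]^{r-1}$. Put
$$
R_{iI}:=u_i*u_I-u_iu_I=\sum_{j\geq1}\hbar^jC_j(u_i,u_I)\,,\qquad R'_{iI}:=v_I*v_i-v_Iv_i\,.
$$
Then $X_r=\sum_{i,I}(u_i*u_I-R_{iI})*(v_I*v_i-R'_{iI})$. By associativity this equals
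\begin{multline}\label{eq:four}
\sum_iu_i*X_{r-1}*v_i-\sum_i\Big(\sum_IR_{iI}*v_I\Big)*v_i\\
-\sum_iu_i*\Big(\sum_Iu_I*R'_{iI}\Big)+\sum_{i,I}R_{iI}*R'_{iI}\,.
\end{multline}
We examine these four terms in turn. \\

{\em The first term.} Rule (a), applied to $a\cdot u$ and $X_{r-1}$, shows that the $N$-tuple $(u_i*X_{r-1}-X_{r-1}*u_i)_i$ is negligible. Hence, by (b) and then (a),
$$
\sum_iu_i*X_{r-1}*v_i\equiv X_{r-1}*X_1\equiv X_{r-1}X_1\,.
$$

{\em The second and third terms.} Put $Y_i:=\sum_IR_{iI}*v_I$. For $|a|\leq1$ one has
$$
a\cdot Y=\sum_{j\geq1,\,k\geq0}\hbar^{j+k}\sum_IC_k\big(C_j(a\cdot u,u_I),v_I\big)\,.
$$
By \eqref{eq:leibniz}, $C_j(a\cdot u,\tau(u))=O(\|\tau\|)$ and $\tau(v)=O(\|\tau\|)$. So \eqref{eq:short} shows that the inner sum is $\tO(N^{\gamma_k})$. As $\gamma_k\leq\gamma(j+k)-\gamma$, the $N$-tuple $Y$ is negligible, and so is the second term by (b). The third term is treated symmetrically. \\

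{\em The last term.} It is a sum of expressions
$$
\hbar^{j+j'+k}\,\Sigma\,,\qquad\Sigma:=\sum_{i,I}C_k(F_{iI},G_{iI})\,,
$$
where $F_{iI}:=C_j(u_i,u_I)$, $G_{iI}:=C_{j'}(v_I,v_i)$, $j,j'\geq1$ and $j+j'+k\leq n$. We claim that for $\tau\in(\R^N)^{\otimes r}$
\begin{equation}\label{eq:F}
\tau\cdot F=\tO\big(N^{\gamma_j}\|\tau\|\big)\qquad\textrm{and}\qquad\tau\cdot F=\tO\big(N^{\gamma_j/2}|\tau|\big)\,.
\end{equation}

Indeed, $\tau\cdot F=\sum_iC_j(u_i,y_i)$ with $y_i:=\sum_I\tau_{iI}u_I$. The $N$-tuple $y$ is $O(\|\tau\|)$ by \eqref{eq:leibniz}, so the first estimate follows from \eqref{eq:growth}.

For the second one, assume that $|\tau|=1$ and view $\tau$ as a matrix of size $N\times N^{r-1}$. Its singular value decomposition reads $\tau=\sum_l\sigma_l\,a_l\otimes b_l$, with $|a_l|=|b_l|=1$ and $\sum_l\sigma_l^2=1$. Put $\rho:=N^{-\gamma_j/2}$ and write $\tau=\tau'+\tau''$, where $\tau'$ collects the terms with $\sigma_l>\rho$. The sum of these $\sigma_l$ is at most $1/\rho$, and $(a_l\otimes b_l)\cdot F=C_j(a_l\cdot u,b_l(u))=O(1)$. Hence $\tau'\cdot F=O(1/\rho)$. On the other hand $\|\tau''\|$ is at most the operator norm of the matrix $\tau''$, which is at most $\rho$. Hence $\tau''\cdot F=\tO(\rho N^{\gamma_j})$ by the first estimate. This proves \eqref{eq:F}. The same estimates hold for $G$, with $j'$ in place of $j$.

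We now apply Proposition \ref{prop:reduction}, distinguishing two cases.
\begin{itemize}
\item Assume that $\gamma_k<1$, and take $\lambda=\gamma$. Since $j\geq1$, both $\gamma_j/2$ and $\gamma_j-\gamma/2$ are at most $\gamma j-\gamma/2$, and similarly for $j'$. Thus $\Sigma=\tO(N^\theta)$ with
$$
\theta=(1+\gamma)\gamma_k+\gamma(j+j')-\gamma\leq\gamma(j+j'+k)-\gamma(1-\gamma_k)\leq\gamma(j+j'+k)-\delta\,.
$$
\item Assume that $\gamma_k=1$, and take $\lambda=0$. Then $\Sigma=\tO(N^{\gamma_j+\gamma_{j'}+\gamma_k})$. One has $\gamma k\geq1$, so that $k\geq n-\kappa$ by \eqref{eq:n}. Therefore $j+j'\leq\kappa$, and in particular $0<j<\kappa$. By \eqref{eq:gap} we get again $\gamma_j+\gamma_{j'}+\gamma_k\leq\gamma(j+j'+k)-\delta$.
\end{itemize}
So the last term of \eqref{eq:four} is negligible too, and the lemma follows.
\end{proof}

The lemma and rule (a) give $X_m\equiv X_1^m$, where the power is taken for the commutative product. By \eqref{eq:X} and \eqref{eq:gap} one has $X_m^{(n)}=\tO(N^{\gamma n-\delta})$. Consequently
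\begin{equation}\label{eq:power}
(X_1^m)^{(n)}=\sum_{k_1+\cdots+k_m=n}X_1^{(k_1)}\cdots X_1^{(k_m)}=\tO(N^{\gamma n-\delta})\,.
\end{equation}
This holds for any families $u,v=O(1)$.

Let us use it to estimate $h:=\sum_iC_\kappa(u_i,v_i)$. Fix a compact set $K\subset M$, and take $x\in K$ as a new parameter. The tuples $u_i':=u_i-u_i(x)$ and $v_i':=v_i-v_i(x)$ are again $O(1)$. If $h':=\sum_iC_\kappa(u_i',v_i')$, then
$$
h-h'=C_\kappa\Big(1,\sum_iu_i(x)v_i\Big)+C_\kappa\Big(\sum_iv_i(x)u_i',1\Big)=O(1)\,.
$$
Write \eqref{eq:power} for $u',v'$ and evaluate it at $x$. Since $n=m\kappa$, either all the $k_l$ equal $\kappa$, or one of them is smaller than $\kappa$. The first case gives $h'(x)^m$. A term with some $k_l=0$ vanishes, because $\sum_iu_i'v_i'$ vanishes at $x$. A term with some $0<k_l<\kappa$ is $\tO(N^{\gamma n-\delta})$ by \eqref{eq:X} and \eqref{eq:gap}. Hence $|h'(x)|^m\leq c_\eps N^{\gamma n-\delta+\eps}$ for any $\eps>0$, uniformly in $x\in K$.

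Put $\theta:=\gamma\kappa-\delta/m$, which is positive. We have shown that $N^{-\theta-\eps}|h|$ is uniformly bounded on $K$ for any $\eps>0$. As $K$ is arbitrary and $h=O(N)$, Lemma \ref{lem:LK} yields $h=\tO(N^\theta)$. Since $u$ and $v$ were arbitrary, $\gamma_\kappa\leq\theta<\gamma\kappa$. This contradicts the definition of $\kappa$. $\Box$

\subsection{Proof of Theorem \ref{thm:obs}}\label{sec:proofobs}

By Theorem \ref{thm:growth} we can choose $\theta$ with $\gamma(C_1)<\theta<2/q$. Take a chart centered at $x$, and a smooth cut-off function $\chi$ supported in it and equal to $1$ near $x$. Given orthonormal systems $\xi_1,\dots,\xi_N$ and $\eta_1,\dots,\eta_N$ in $\mH$, put $u_i:=\chi\langle\xi_i,-\rangle$ and $v_i:=\chi\langle\eta_i,-\rangle$. These form families of $N$-tuples which are $O(1)$. Therefore
$$
\Big|\sum_{i=1}^N\langle\pi_x\xi_i,\eta_i\rangle\Big|
=\Big|\sum_{i=1}^N\big(C_1(u_i,v_i)-C_1(v_i,u_i)\big)(x)\Big|\leq cN^\theta\,,
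$$
with $c$ independent of $N$ and of the two systems.

Let $\pi_x=W|\pi_x|$ be the polar decomposition. Choosing $\xi_i\in(\ker\pi_x)^\perp$ and $\eta_i=W\xi_i$, we get $\sum_i\langle|\pi_x|\xi_i,\xi_i\rangle\leq cN^\theta$. Since $\theta<1$, the spectral subspace of $|\pi_x|$ for $[\eps,\infty)$ is finite dimensional for any $\eps>0$, so $\pi_x$ is compact. Taking eigenvectors for the $\xi_i$, we see that its singular values $s_1\geq s_2\geq\cdots$ satisfy $s_N\leq cN^{\theta-1}$. Finally $(1-\theta)\frac q{q-2}>1$, hence $\pi_x\in\mS_{q/(q-2)}$. The last assertion follows by letting $q\to\infty$. $\Box$

\begin{rmq}\emph{
Theorem \ref{thm:growth} also applies outside the Hilbert setting. Consider the Lie-Poisson space of self-adjoint trace class operators \cite{OR}, with $\{f,g\}(\rho)=\sqrt{-1}\,{\rm tr}(\rho[df,dg])$. Let $u_i$ and $v_i$ be the linear functions defined by $E_{0i}+E_{i0}$ and $\sqrt{-1}(E_{0i}-E_{i0})$, where the $E_{ij}$ are matrix units. These tuples are $O(1)$, and $\sum_{i=1}^N\{u_i,v_i\}(E_{00})=2N$. So this bracket has no quantization of order $2$.
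}\end{rmq}

\section{Constant Poisson structures}

\subsection{The Moyal product (proof of Theorem \ref{thm:const})}

As in Section 1 we may work with real valued functions. Let $\Theta_k$ be the graph with two vertices and $k$ edges going from the first to the second. The Moyal product \cite{BFFLS} of a constant Poisson structure $\pi$ of finite rank is the star-product given by
\begin{equation}\label{eq:moyal}
C_k(f,g)=\frac1{2^kk!}\,Z_{\Theta_k}(\pi,\dots,\pi;d^kf,d^kg)\,.
\end{equation}

\begin{lem}\label{lem:theta}
Let $k\geq2$ and $p=k/(k-1)$. For finite rank operators $S_1,\dots,S_k$ and bounded $k$-linear forms $F,G$ one has
$$
|Z_{\Theta_k}(S_1,\dots,S_k;F,G)|\leq\|S_1\|_p\cdots\|S_k\|_p\,\|F\|\,\|G\|\,.
$$
\end{lem}

\begin{proof}
We may assume that all the norms on the right-hand side equal $1$. Write singular value decompositions $S_j=\sum_is_{j,i}\,a_{j,i}\otimes b_{j,i}$. For $I=(i_1,\dots,i_k)$ put
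$$
s_I:=\prod_js_{j,i_j}\,,\qquad F_I:=F(a_{1,i_1},\dots,a_{k,i_k})\,,\qquad G_I:=G(b_{1,i_1},\dots,b_{k,i_k})\,.
$$
The contraction equals $\sum_Is_IF_IG_I$. By the Cauchy-Schwarz inequality and by symmetry, it suffices to show that $\sum_Is_IF_I^2\leq1$. The inequality between geometric and arithmetic means gives
$$
s_I\leq\frac1k\sum_{j=1}^k\prod_{l\neq j}s_{l,i_l}^p\,.
$$
For the $j$-th term we sum first over $i_j$, using Bessel's inequality $\sum_{i_j}F_I^2\leq1$. The remaining sum is at most $\prod_{l\neq j}\|S_l\|_p^p=1$.
\end{proof}

\begin{prop}\label{prop:moyal}
Let $q\geq2$. If a constant Poisson structure $\pi$ belongs to $\mS_{q/(q-1)}$, then \eqref{eq:moyal} defines a quantization of order $q$ of $\pi$.
\end{prop}

\begin{proof}
The finite rank structures $\pi_N=Q_N\pi Q_N$ converge to $\pi$ in $\mS_{q/(q-1)}$. Hence they converge in $\mS_{k/(k-1)}$ for $2\leq k\leq q$, and in operator norm. By Lemma \ref{lem:theta}, the bilinear forms $Z_{\Theta_k}(\pi_N,\dots,\pi_N;-,-)$ converge in norm for $k\leq q$. Their limits define the bidifferential operators \eqref{eq:moyal}, and \eqref{eq:conv} holds for the Moyal cochains $C_k^N$ of $\pi_N$. As in \S\ref{sec:proofexist} the associators converge up to order $q$, and they vanish for each $N$.
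\end{proof}

If $\pi\in\mS_p$ for any $p>1$, Proposition \ref{prop:moyal} applies for all $q$, and the Moyal product is a star-product. The converse is a special case of Theorem \ref{thm:obs}. This completes the proof of Theorem \ref{thm:const}. $\Box$

\subsection{Proof of Corollary \ref{cor}}

The first assertion is contained in Theorem \ref{thm:exist}. For the second one, recall that $(TT^*)^{1/2}=TW$ for a partial isometry $W$. A structure subordinate to $TW$ is subordinate to $T$, so we may assume that $T\geq0$.

If $T$ is not compact, it is invertible on an infinite dimensional spectral subspace. Let $J$ be a skew-adjoint orthogonal operator on this subspace. Put $\alpha=T^{-1}JT^{-1}$ there, and $\alpha=0$ on the orthogonal complement. Then $T\alpha T$ is not compact.

If $T$ is compact, let $t_1\geq t_2\geq\cdots$ be its nonzero eigenvalues, with orthonormal eigenvectors $e_i$. Put $\alpha e_{2i-1}=e_{2i}$, $\alpha e_{2i}=-e_{2i-1}$, and $\alpha=0$ on $\ker T$. The singular values of $T\alpha T$ are the numbers $t_{2i-1}t_{2i}\geq t_{2i}^2$, so $T\alpha T\notin\mS_{p/2}$.

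In both cases the constant structure $T\alpha T$ is not quantizable, by Theorem \ref{thm:const}. $\Box$

\subsection{Brackets on Sobolev spaces}\label{sec:ex}

Let $\Sigma$ be a closed Riemannian manifold of dimension $D\geq1$. By Weyl's law, the $n$-th eigenvalue of $(1+\Delta)^{-\sigma/2}$ is comparable to $n^{-\sigma/D}$. We obtain the following thresholds.
\begin{itemize}
\item The canonical bracket of a scalar field,
$$
\{f,g\}=\int_\Sigma\Big(\frac{\delta f}{\delta\phi}\frac{\delta g}{\delta\psi}-\frac{\delta f}{\delta\psi}\frac{\delta g}{\delta\phi}\Big)\,,
$$
is a constant Poisson structure on $H^a(\Sigma)\times H^b(\Sigma)$ when $a+b\leq0$. Its singular values are comparable to $n^{(a+b)/D}$. By Theorem \ref{thm:const} it is quantizable if and only if $a+b\leq-D$.
\item The Gardner bracket $\{f,g\}=\int_{S^1}\frac{\delta f}{\delta u}\,\partial\frac{\delta g}{\delta u}$ is a constant Poisson structure on $H^s(S^1)$ when $s\leq-1/2$. Its singular values are comparable to $n^{1+2s}$, so it is quantizable if and only if $s\leq-1$.
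\item Consider Poisson structures on open subsets of $H^s(\Sigma)$, constant or not, given by smooth maps to bounded operators $H^{-s-\sigma}(\Sigma)\to H^{s+\sigma}(\Sigma)$, where $\sigma\geq0$. They are exactly the structures subordinate to $(1+\Delta)^{-\sigma/2}$. By Corollary \ref{cor}, all of them are quantizable if $\sigma>D/2$, and some are not if $\sigma<D/2$.
\end{itemize}
In the first two examples the critical space carries a star-product even though its Poisson tensor is not of trace class.

\end{document}
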